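\documentclass{amsart}
\usepackage{amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\dalt{\operatorname{dalt}}
\def\sig{\operatorname{sig}}

\title{The Jones polynomial and signature of an almost alternating knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An almost alternating knot is a non-alternating knot with a diagram that is one crossing change away from alternating. We show that the Jones polynomial and the signature of such a knot determine the number of vertices in a checkerboard graph of a suitably reduced almost alternating diagram. This count gives a new obstruction to being almost alternating or having Turaev genus one. We use it to prove that $11n_{118}$ has Turaev genus and dealternating number two. This settles the last case in the classification of almost alternating prime knots with at most eleven crossings, begun by Adams et al.\ in 1992. We also show that no knot of Turaev genus one is amphichiral.
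\end{abstract}

\maketitle

\section{Introduction}

A knot diagram is {\em alternating} when overcrossings and undercrossings occur in turn along the knot, and a knot with such a diagram is called alternating. Adams et al.\ \cite{ABB} measured the failure of this property by counting crossing changes. The {\em dealternating number} $\dalt(K)$ is the least number of crossing changes needed to make some diagram of $K$ alternating, and $K$ is {\em almost alternating} if $\dalt(K)=1$. These knots inherit a good deal from alternating knots. A prime almost alternating knot is hyperbolic or a torus knot \cite{ABB}, and the spanning surface characterizations of alternating knots by Greene \cite{Greene} and Howie \cite{Howie} have an almost alternating counterpart due to Ito \cite{Ito}.

A second measure comes from Turaev's work on the Jones polynomial \cite{Turaev}. Suppose that a diagram $D$ has $c$ crossings, and that its all-$A$ and all-$B$ states have $s_A$ and $s_B$ circles. Turaev built from $D$ a closed surface of genus
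$$g_T(D)=\tfrac12(2+c-s_A-s_B).$$
The minimum of $g_T(D)$ over the diagrams of $K$ is the {\em Turaev genus} $g_T(K)$. It vanishes exactly for alternating knots \cite{Turaev,DFKLS}, and Abe and Kishimoto \cite{AK} proved that $g_T(K)\leq\dalt(K)$. In particular, almost alternating knots have Turaev genus one.

Adams et al.\ found almost alternating diagrams for all non-alternating prime knots with at most eleven crossings except three, now called $11n_{95}$, $11n_{118}$, and $11n_{183}$. Goda, Hirasawa, and Yamamoto \cite{GHY} showed that $11n_{183}$ is almost alternating. Stoimenow \cite{Stoimenow} searched all almost alternating diagrams with at most sixteen crossings without finding either of the other two. He also pointed out that a knot can have infinitely many almost alternating diagrams, so that such a search is inconclusive. Dasbach and Lowrance \cite{DL18} later proved that $11n_{95}$ has Turaev genus two. The case of $11n_{118}$ is recorded as open in \cite{Jablan,DL18,DL20}. Our main theorem decides it.

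\begin{theorem}
\label{theorem:Main}
The knot $11n_{118}$ has Turaev genus two and dealternating number two. Consequently, a non-alternating prime knot with at most eleven crossings is almost alternating, or equivalently has Turaev genus one, if and only if it is neither $11n_{95}$ nor $11n_{118}$.
\end{theorem}

Write the Jones polynomial of a knot $K$ as
$$V_K(t)=a_mt^m+a_{m+1}t^{m+1}+\cdots+a_Mt^M,$$
with $a_m$ and $a_M$ nonzero. Let $\sigma(K)$ be the signature, normalized so that the trefoil with Jones polynomial $t+t^3-t^4$ has signature $-2$. If $K$ has Turaev genus one, then $|a_m|=1$ or $|a_M|=1$ by \cite{DL18}. Lowrance and Spyropoulos \cite{LS} showed further that one end of $V_K(t)$ has a coefficient $\pm1$ whose product with its neighbor is at most zero. Obstructions from the extreme gradings of Khovanov homology appear in \cite{DL20,BDLMV}. For one choice of chirality, $11n_{118}$ has signature $-4$ and Jones polynomial
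\begin{equation}
\label{equation:118}
2t^2-2t^3+3t^4-4t^5+4t^6-3t^7+2t^8-t^9,
\end{equation}
so it passes both tests on the coefficients. The next theorem also takes the degree and the signature into account.

\begin{theorem}
\label{theorem:Obstruction}
Let $K$ be an almost alternating knot or a knot of Turaev genus one, and set $N=M+\frac32\sigma(K)$. If $|a_m|\geq2$, then either
\begin{itemize}
\item $a_M=(-1)^N$ and $N\geq4$, or
\item $a_M=(-1)^{N+1}$ and $N\geq1$.
\end{itemize}
\end{theorem}

The polynomial \eqref{equation:118} has $a_m=2$, $a_M=-1$, and $N=3$, which violates the theorem. In Theorem \ref{theorem:Family} we extend $11n_{118}$ to an infinite family of knots of Turaev genus two, all of which pass the coefficient tests of \cite{DL18,LS}.

The main tool is Theorem \ref{theorem:Count}, which we state in Section \ref{section:Formulas} once the notation is in place. By formulas of Murasugi \cite{Murasugi} and Traczyk \cite{Traczyk}, one checkerboard graph of a reduced alternating diagram has exactly $N+1$ vertices. Theorem \ref{theorem:Count} is the analogous count for almost alternating diagrams. It rests on the method of \cite{DL18,LS}: resolve the non-alternating crossing, let the extreme terms of the two resulting alternating diagrams cancel, and describe what survives by short paths in the checkerboard graphs. We combine the outcome with the signature formula of \cite{DL18} and solve for the number of vertices. An almost alternating diagram of $11n_{118}$, suitably reduced, would have a checkerboard graph with only four vertices, however many crossings it had. The path formulas of \cite{LS} and one isotopy then exclude all such graphs.

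The signature formula has a second consequence when it is combined with Greene's theorem \cite{Greene}. The argument is short, but we have not found the statement in print.

\begin{theorem}
\label{theorem:Chiral}
An almost alternating knot or a knot of Turaev genus one is not amphichiral.
\end{theorem}

Theorem \ref{theorem:Chiral} determines the Turaev genus of $12n_{462}$. We do not decide the other twelve crossing knots left open in \cite{Jablan,DL18}.

In Section \ref{section:Background}, we collect the results we need on the Jones polynomial, the signature, and almost alternating diagrams. In Section \ref{section:Formulas}, we prove the vertex count and Theorems \ref{theorem:Obstruction} and \ref{theorem:Chiral}. In Section \ref{section:Eleven}, we compute the invariants of the family containing $11n_{118}$ and prove Theorem \ref{theorem:Main}.

\section{The Jones polynomial and signature of a knot diagram}
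\label{section:Background}

In this section, we fix conventions and state the earlier results used in the proofs. Throughout, $D$ is a diagram of a knot $K$ with $c$ crossings, of which $c_+$ are positive and $c_-$ are negative.

Each crossing has an $A$-resolution and a $B$-resolution, labeled so that the $A$-resolution of a positive crossing respects the orientation. A {\em state} $S$ is a choice of resolution at every crossing. Suppose that $S$ has $a(S)$ resolutions of type $A$, has $b(S)$ of type $B$, and consists of $|S|$ circles. With $\delta=-A^2-A^{-2}$, Kauffman's formula \cite{Kauffman} reads
\begin{equation}
\label{equation:Bracket}
\langle D\rangle=\sum_S A^{a(S)-b(S)}\delta^{|S|-1},\qquad
V_K(t)=(-A^3)^{c_--c_+}\langle D\rangle\Big|_{A=t^{-1/4}}.
\end{equation}
If $K$ is alternating, then $|a_m|=|a_M|=1$ \cite{Kauffman}.

Shade the regions of $D$ as a checkerboard. The {\em checkerboard graph} $G$ has a vertex for each shaded region and an edge for each crossing. The unshaded regions give the dual graph $\overline G$. If these graphs have $v$ and $\overline v$ vertices, then $v+\overline v=c+2$. An edge $f$ of $G$ is an {\em $A$-edge} if the $A$-resolution of its crossing keeps the two shaded corners apart, and is a {\em $B$-edge} otherwise. We put $\varepsilon(f)=1$ for an $A$-edge and $\varepsilon(f)=-1$ for a $B$-edge. The diagram is alternating exactly when all edges of $G$ have the same type.

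A two-terminal subgraph of $G$ that is built from one edge by repeatedly adding a single edge in series or in parallel corresponds to a rational tangle. If each edge $f$ is given conductance $\varepsilon(f)$, then the conductance of the subgraph is the fraction of the tangle. By Conway's theorem \cite{Conway,GK}, replacing one such subgraph by another of the same conductance does not change the knot.

A state $S$ determines a spanning surface $F_S$ for $K$, made of a disk for each circle and a half-twisted band for each crossing. Its first Betti number is $b_1(F_S)=c-|S|+1$. Gordon and Litherland \cite{GL} defined a symmetric bilinear form on the first homology of a spanning surface, and we write $\sig(F_S)$ for its signature. Let $c_-^A(S)$ be the number of negative crossings where $S$ uses the $A$-resolution, and let $c_+^B(S)$ be the number of positive crossings where $S$ uses the $B$-resolution. The boundary slope of $F_S$ is $2c_+^B(S)-2c_-^A(S)$ (compare \cite{FKP}), so their theorem takes the following form.

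\begin{theorem}[Gordon, Litherland]
\label{theorem:GL}
The form on $H_1(F_S)$ has determinant $\pm\det K$, and in particular is nondegenerate. Moreover,
$$\sigma(K)=\sig(F_S)+c_-^A(S)-c_+^B(S).$$
\end{theorem}

If the circles of $S$ are the boundaries of the shaded regions, then $H_1(F_S)$ is the cycle space $H_1(G)$, and the form is
\begin{equation}
\label{equation:Goeritz}
(x,y)\longmapsto-\sum_f\varepsilon(f)\,x_fy_f.
\end{equation}

Let $F_A$ and $F_B$ be the surfaces of the all-$A$ and all-$B$ states. The signature formula in the next lemma is due to Dasbach and Lowrance \cite[Theorem 1.1]{DL18}. We include a proof because we also need the statement about definiteness.

\begin{lemma}
\label{lemma:Signature}
If $g_T(D)=1$, then either $F_A$ is negative definite and $\sigma(K)=s_A-c_+-1$, or $F_B$ is positive definite and $\sigma(K)=s_A-c_++1$.
\end{lemma}

\begin{proof}
Theorem \ref{theorem:GL} gives $\sig(F_A)=\sigma(K)-c_-$ and $\sig(F_B)=\sigma(K)+c_+$. Since $s_A+s_B=c$, we have $b_1(F_A)+b_1(F_B)=c+2$. Hence
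$$\bigl(b_1(F_A)+\sig(F_A)\bigr)+\bigl(b_1(F_B)-\sig(F_B)\bigr)=2.$$
Both forms are nondegenerate. The first summand is therefore twice the number of positive eigenvalues for $F_A$, and the second is twice the number of negative eigenvalues for $F_B$. Thus one summand is $0$ and the other is $2$. The first equals $\sigma(K)-s_A+c_++1$, and the lemma follows.
\end{proof}

Now suppose that changing one crossing of $D$, the {\em dealternator}, makes $D$ alternating. Choose the shading so that the edge $e$ of the dealternator is the only $B$-edge of $G$. Let $u_1,u_2$ be the ends of $e$, and let $v_1,v_2$ be the ends of the dual edge in $\overline G$. Following \cite{LS}, we call $D$ {\em strongly reduced} if $G$ and $\overline G$ have no loops, no other edge of $G$ joins $u_1$ to $u_2$, and no other edge of $\overline G$ joins $v_1$ to $v_2$. In this case $s_A=v-1$ and $s_B=\overline v-1$, so $g_T(D)=1$.

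Let $P$ be the number of common neighbors of $u_1$ and $u_2$ in $G$, and let $\overline P$ be the number of common neighbors of $v_1$ and $v_2$ in $\overline G$. Among the common neighbors of $u_1$ and $u_2$, let $P_0$ count those joined to both by single edges, and let $P_2$ count those joined to both by multiple edges. Let $Q$ be the number of paths of length three from $u_1$ to $u_2$, in the simple graph underlying $G$, that avoid all of the common neighbors. We need the following part of \cite[Theorem 3.1]{LS}. It is derived there from the coefficient formulas of Dasbach and Lin \cite{DasLin}, and the values of $\alpha_0$ and $\alpha_{c-3}$ go back to \cite{DL18}.

\begin{theorem}[Lowrance, Spyropoulos]
\label{theorem:LS}
If $D$ is strongly reduced, then
$$\langle D\rangle=\sum_{i=0}^{c-3}\alpha_iA^{c+2v-8-4i},$$
where $\alpha_0=(-1)^v(P-1)$ and $\alpha_{c-3}=(-1)^{\overline v}(\overline P-1)$. If $P=1$, then
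$$\alpha_1=(-1)^{v-1}(P_2-P_0+Q).$$
\end{theorem}

By \eqref{equation:Bracket}, the first nonzero $\alpha_i$ is $(-1)^ca_m$ and the last is $(-1)^ca_M$.

\begin{theorem}[Dasbach, Lowrance]
\label{theorem:AB}
Every almost alternating knot has a strongly reduced almost alternating diagram with $P=0$ or $\overline P=0$.
\end{theorem}

This is the result of \cite[Section 3]{DL20} that every almost alternating link is $A$-almost alternating or $B$-almost alternating. The diagrams there may have nugatory crossings other than the dealternator. Removing one deletes a loop or contracts a bridge of $G$. This does not affect the cycles or the minimal edge cuts containing $e$, so it preserves the remaining conditions.

The last ingredient passes from Turaev genus one to almost alternating knots \cite{AL}.

\begin{theorem}[Armond, Lowrance]
\label{theorem:Mutant}
A knot of Turaev genus one can be changed into an almost alternating knot by a sequence of Conway mutations.
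\end{theorem}

Mutant knots have the same Jones polynomial and the same signature. Indeed, in a suitable diagram a mutation reattaches a two-terminal subgraph of $G$, possibly with its terminals exchanged. This preserves the cycle space and the edge types. The two strands in the rotated tangle either both keep or both reverse their orientations, so the signs of the crossings are preserved as well. The claim now follows from \eqref{equation:Bracket}, Theorem \ref{theorem:GL}, and \eqref{equation:Goeritz}.

\section{Checkerboard graph formulas}
\label{section:Formulas}

In this section, we count the vertices of $G$ when $\overline P=0$, analyze the graphs with at most four vertices, and prove Theorems \ref{theorem:Obstruction} and \ref{theorem:Chiral}.

Let $K$ be a knot with $|a_M|=1$, and let $N=M+\frac32\sigma(K)$. This is an integer because $\sigma(K)$ is even. Define
$$n(K)=\begin{cases}N&\text{if }a_M=(-1)^N,\\ N+3&\text{if }a_M=(-1)^{N+1}.\end{cases}$$
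Thus $n(K)$ is the unique $n\in\{N,N+3\}$ with $(-1)^n=a_M$.

\begin{theorem}
\label{theorem:Count}
Let $D$ be a strongly reduced almost alternating diagram of a knot $K$, and suppose that $\overline P=0$. Then $|a_M|=1$, and
$$v=n(K)+1\qquad\text{and}\qquad c_+=\tfrac13\bigl(2M+n(K)+3\bigr).$$
\end{theorem}

\begin{proof}
By Theorem \ref{theorem:LS}, the term of lowest degree in $\langle D\rangle$ is
$$(-1)^{\overline v+1}A^{-3c+2v+4}.$$
Multiply by $(-A^3)^{c_--c_+}$ and use $v+\overline v=c+2$. The result is
$$(-1)^{v-1}A^{-6c_++2v+4}.$$
Since $A=t^{-1/4}$, this is the term of highest degree in $V_K(t)$. Therefore
\begin{equation}
\label{equation:Top}
a_M=(-1)^{v-1}\qquad\text{and}\qquad M=\tfrac12(3c_+-v-2).
\end{equation}
Because $s_A=v-1$, Lemma \ref{lemma:Signature} shows that $\sigma(K)$ is $v-c_+$ or $v-c_+-2$. The number $c_+$ cancels from $N=M+\frac32\sigma(K)$, leaving
$$N=v-1\qquad\text{or}\qquad N=v-4.$$
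So $v-1\in\{N,N+3\}$. The first equation in \eqref{equation:Top} then gives $v-1=n(K)$, and the second gives the value of $c_+$.
\end{proof}

\begin{example}
Let $G$ be a four-cycle in which one edge is the dealternator and the other three are replaced by $4$, $3$, and $3$ parallel $A$-edges. The diagram has $P=\overline P=0$ and represents $10_{139}$, with signature $-6$ and Jones polynomial
$$t^4+t^6-t^8+t^9-t^{10}+t^{11}-t^{12}.$$
Here $N=3$ and $a_M=-1$, so $n(K)+1=4=v$. The mirror image has $N=5$ and $a_M=1$, so the second case in the definition of $n$ applies. It gives $n+1=9$, which is the number of vertices of $\overline G$.
\end{example}

Theorem \ref{theorem:Count} places no bound on the multiplicities of the edges of $G$. The next lemma treats all multiplicities at once when $v\leq4$.

\begin{lemma}
\label{lemma:Four}
Let $D$ be a strongly reduced almost alternating diagram of a knot $K$. If $\overline P=0$ and $v\leq4$, then $|a_m|=1$.
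\end{lemma}

\begin{proof}
By planar duality, a minimal set of $j$ edges separating $u_1$ from $u_2$ in $G-e$ corresponds to a path of length $j$ from $v_1$ to $v_2$ that avoids the dealternator. Since $D$ is strongly reduced and $\overline P=0$, there is no such path with $j\leq2$. Hence
\begin{equation}
\label{equation:Cut}
\text{at least three edges are needed to separate $u_1$ from $u_2$ in $G-e$.}
\end{equation}

We have $P\leq v-2\leq2$. If $P=0$ or $P=2$, then $\alpha_0=\pm1$ and we are done. So suppose that $P=1$, and let $w$ be the common neighbor of $u_1$ and $u_2$. If $v=4$, let $z$ be the remaining vertex. It is not adjacent to both $u_1$ and $u_2$, so after relabeling we may assume that it is not adjacent to $u_2$. Then $w$ is the only neighbor of $u_2$ in $G-e$.

Let $a$, $b$, $p$, and $r$ be the numbers of edges joining $u_1$ to $w$, $w$ to $u_2$, $u_1$ to $z$, and $z$ to $w$, respectively. If $v=3$, put $p=r=0$. By \eqref{equation:Cut} we have $b\geq3$. Every path from $u_1$ to $u_2$ in $G-e$ passes through $w$, so $Q=0$.

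Suppose first that $a\geq2$. Then $P_2=1$ and $P_0=0$. Theorem \ref{theorem:LS} gives $\alpha_0=0$ and $\alpha_1=\pm1$, and thus $|a_m|=1$.

Now suppose that $a=1$. In $G-e$, there are $1+p$ edges leaving $u_1$. By \eqref{equation:Cut} we get $p\geq2$, so that $v=4$. There are $1+r$ edges leaving $\{u_1,z\}$, so $r\geq2$ as well. Deleting the two ends of any of the three multiple edges leaves a connected graph. Each multiple edge is therefore a single twist region, and $G$ is embedded in the sphere as on the left of Figure \ref{figure:Four}, up to reflection.

\begin{figure}[ht]
$$\begin{tikzpicture}[thick]
\draw[dashed] (0,2) -- node[above left]{$e$} (-1.3,1);
\draw (-1.3,1) -- node[below left]{$b$} (0,0)
 -- node[left]{$1$} (0,2)
 -- node[above right]{$p$} (1.3,1)
 -- node[below right]{$r$} (0,0);
\foreach \x/\y in {0/2,0/0,-1.3/1,1.3/1} \fill (\x,\y) circle (.08);
\draw (0,2) node[above]{$u_1$};
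\draw (0,0) node[below]{$w$};
\draw (-1.3,1) node[left]{$u_2$};
\draw (1.3,1) node[right]{$z$};
\draw[->] (2.3,1) -- (3.2,1);
\begin{scope}[xshift=5.8cm]
\draw[dashed] (0,2) -- (-.8,1.5) -- (-.8,.5) -- (0,0);
\draw (0,2) -- node[above right]{$p$} (1.3,1)
 -- node[below right]{$r$} (0,0);
\foreach \x/\y in {0/2,0/0,-.8/1.5,-.8/.5,1.3/1} \fill (\x,\y) circle (.08);
\draw (-.9,1) node[left]{$b-1$};
\draw (0,2) node[above]{$u_1$};
\draw (0,0) node[below]{$w$};
\draw (1.3,1) node[right]{$z$};
\end{scope}
\end{tikzpicture}$$
\caption{The case $a=1$. A solid edge stands for the indicated number of parallel $A$-edges. Dashed edges are $B$-edges, and the dashed path on the right has length $b-1$.}
\label{figure:Four}
\end{figure}

We show that $K$ is alternating. The $b$ parallel edges, the edge $e$, and the edge $u_1w$ form a rational tangle with terminals $u_1$ and $w$. Its conductance is
$$1+\frac{1}{-1+\frac1b}=-\frac1{b-1}.$$
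We may therefore replace it by a path of $b-1$ edges of type $B$, as on the right of Figure \ref{figure:Four}. Since $b-1\geq2$, the first and last edges of this path are distinct. The first edge is in series with the $p$ parallel edges, and together they have conductance
$$\frac{1}{-1+\frac1p}=-1-\frac1{p-1}.$$
Replace them by one $B$-edge in parallel with a path of $p-1$ edges of type $B$. Do the same with the last edge and the $r$ parallel edges. Every edge of the resulting graph is a $B$-edge. Thus $K$ is alternating, and $|a_m|=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:Obstruction}]
The hypothesis $|a_m|\geq2$ and the conclusion involve only the Jones polynomial and the signature. By Theorem \ref{theorem:Mutant} and mutation invariance, we may assume that $K$ is almost alternating. Theorem \ref{theorem:AB} provides a strongly reduced diagram with $P=0$ or $\overline P=0$. If $P=0$, then $\alpha_0=\pm1$, contrary to $|a_m|\geq2$. So $\overline P=0$.

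Lemma \ref{lemma:Four} now gives $v\geq5$, and Theorem \ref{theorem:Count} gives $|a_M|=1$ and $n(K)=v-1\geq4$. By the definition of $n(K)$, this is the assertion of the theorem.
\end{proof}

The bound $N\geq4$ is attained. The almost alternating knot $8_{21}$ has signature $-2$ and Jones polynomial $2t-2t^2+3t^3-3t^4+2t^5-2t^6+t^7$, so $a_m=2$, $a_M=1$, and $N=4$.

\begin{proof}[Proof of Theorem \ref{theorem:Chiral}]
Suppose that $K$ is amphichiral and $g_T(K)=1$. By Lemma \ref{lemma:Signature}, $K$ bounds a definite surface. Reflecting it gives a definite surface of the opposite sign bounded by the mirror image of $K$, which is isotopic to $K$. Greene \cite[Theorem 1.1]{Greene} proved that a knot bounding both a positive definite and a negative definite surface is alternating. Hence $g_T(K)=0$, a contradiction.
\end{proof}

\begin{example}
The knot $12n_{462}$ is one of the undecided knots listed by Jablan \cite{Jablan}. It is non-alternating and amphichiral \cite{KnotInfo}, so its Turaev genus is at least two. By work of Jablan and Howie reported in \cite{DL18}, the tabulated knots with twelve crossings all have dealternating number at most two. Hence $g_T(12n_{462})=\dalt(12n_{462})=2$.
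\end{example}

\section{The Turaev genus of $11n_{118}$}
\label{section:Eleven}

In this section, we apply Theorem \ref{theorem:Obstruction} to a family of knots whose first member is $11n_{118}$. We compute the invariants directly from the diagrams, which also confirms that the polynomial \eqref{equation:118} and the signature $-4$ belong to the same chirality.

Fix an odd integer $k\geq3$. Take the complete graph on the vertices $0,1,2,3$, drawn as in Figure \ref{figure:Family}, with the labels
$$\ell_{01}=2,\quad \ell_{02}=-2,\quad \ell_{03}=1,\quad \ell_{12}=-k,\quad \ell_{13}=1,\quad \ell_{23}=2.$$
Replace each edge $ij$ by a path of $|\ell_{ij}|$ edges, of type $A$ if $\ell_{ij}>0$ and of type $B$ if $\ell_{ij}<0$. Let $D_k$ be the diagram with this checkerboard graph. Up to mirror image, $D_3$ is the diagram with Conway symbol $2\,0.{-3}.{-2}\,0.2$, which represents $11n_{118}$ \cite{Jablan}. Increasing $k$ by two adds a full twist, so each $D_k$ represents a knot $K_k$.

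\begin{figure}[ht]
$$\begin{tikzpicture}[thick]
\draw (0,0) -- node[above]{$2$} (-2.1,-1.2);
\draw[dashed] (0,0) -- node[above]{$-2$} (2.1,-1.2);
\draw (0,0) -- node[right]{$1$} (0,2.2);
\draw[dashed] (-2.1,-1.2) -- node[below]{$-k$} (2.1,-1.2);
\draw (-2.1,-1.2) -- node[above left]{$1$} (0,2.2);
\draw (2.1,-1.2) -- node[above right]{$2$} (0,2.2);
\node[circle,draw,fill=white,inner sep=2pt] at (0,0) {\small $0$};
\node[circle,draw,fill=white,inner sep=2pt] at (-2.1,-1.2) {\small $1$};
\node[circle,draw,fill=white,inner sep=2pt] at (2.1,-1.2) {\small $2$};
\node[circle,draw,fill=white,inner sep=2pt] at (0,2.2) {\small $3$};
\end{tikzpicture}$$
\caption{The checkerboard graph of $D_k$. Here each label is the signed length of a path.}
\label{figure:Family}
\end{figure}

\begin{lemma}
\label{lemma:FamilySignature}
The signature of $K_k$ is $-k-1$.
\end{lemma}

\begin{proof}
Use the three bounded faces $012$, $023$, and $031$, oriented counterclockwise, as a basis of the cycle space. The form \eqref{equation:Goeritz} is the negative of
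$$\begin{pmatrix}-k&2&-2\\2&1&-1\\-2&-1&4\end{pmatrix}.$$
The lower right $2\times2$ block is positive definite, and the determinant is $-3k-12<0$. So this matrix has signature $1$, and the checkerboard surface has signature $-1$.

Orienting $D_k$ shows that the crossings on the edges $03$ and $13$ are negative and that all others are positive. The checkerboard state therefore has $c_-^A=2$ and $c_+^B=k+2$. Theorem \ref{theorem:GL} gives
$$\sigma(K_k)=-1+2-(k+2)=-k-1.\qedhere$$
\end{proof}

\begin{lemma}
\label{lemma:FamilyJones}
The Jones polynomial of $K_k$ satisfies
$$(1+t)\,V_{K_k}(t)=t^{(k+1)/2}\Bigl(2+t^2-t^3+t^7+t^{k+2}(1-t-t^3)\Bigr).$$
\end{lemma}

\begin{proof}
We use the standard expansion of the Potts model in flow polynomials. Put $s=-t$ and $q=\delta^2=2-s-s^{-1}$, and write $\doteq$ for equality up to a sign and a power of $A$. Note that $\delta\doteq1-s$.

A state is determined by the set $X$ of edges at which it joins the shaded corners. If the spanning subgraph with edge set $X$ has $\kappa(X)$ components, then the state has $2\kappa(X)+|X|-v$ circles. Thus \eqref{equation:Bracket} becomes
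$$\langle D_k\rangle\doteq\delta^{-v-1}\sum_Xq^{\kappa(X)}\prod_{f\in X}w_f,\qquad w_f=A^{-2\varepsilon(f)}\delta=s^{\varepsilon(f)}-1.$$
Let $\phi_X$ be the flow polynomial of the subgraph $X$. Then
$$\sum_Xq^{\kappa(X)}\prod_{f\in X}w_f=q^v\prod_f\Bigl(1+\frac{w_f}q\Bigr)\sum_X\phi_X(q)\prod_{f\in X}\frac{w_f}{q+w_f}.$$
To verify this identity, it suffices to take $q$ to be a positive integer and the $w_f$ to be indeterminates. The left side is then a sum over colorings of the vertices by $\mathbb Z/q$, in which an edge $f$ contributes the factor $1+w_f$ if its ends have the same color and $1$ otherwise. Expanding each factor in the characters of $\mathbb Z/q$ gives the right side.

In our case $w_f/(q+w_f)=s^{\varepsilon(f)}$ and $1+w_f/q\doteq(1-s)^{-1}$. Also $c-v+1=3$. Writing $\varepsilon(X)=\sum_{f\in X}\varepsilon(f)$, we obtain
$$V_{K_k}\doteq(1-s)^{-3}Z,\qquad Z=\sum_X\phi_X(q)\,s^{\varepsilon(X)}.$$
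Only bridgeless subgraphs contribute to $Z$. These are the empty set, seven cycles, six theta graphs, and the whole graph. Adding the labels in Figure \ref{figure:Family} gives
\begin{align*}
Z=1&+(q-1)\bigl(s+s^3+s^4+s^{-k}(2+s^3+s^5)\bigr)\\
&+(q-1)(q-2)\bigl(s^4+s^{-k}(2s^2+2s^3+s^6)\bigr)\\
&+(q-1)(q-2)(q-3)\,s^{4-k}.
\end{align*}
Substitute $q=2-s-s^{-1}$ and collect the terms with and without $s^{-k}$. The result is
$$Z=(1-s)^2\Bigl(s(1+s+s^3)-s^{-k-1}(2+s^2+s^3-s^7)\Bigr).$$
Since $k$ is odd, this proves the lemma up to a sign and a power of $t$. Both are fixed by the identities $V(1)=1$ and $V'(1)=0$, which hold for every knot.
\end{proof}

\begin{theorem}
\label{theorem:Family}
The knots $K_k$, for odd $k\geq3$, are distinct, and each has Turaev genus two and dealternating number two.
\end{theorem}

\begin{proof}
The knots are distinguished by their signatures. By Lemma \ref{lemma:FamilyJones},
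$$a_m=2,\qquad a_M=-1,\qquad M=\frac{k+1}2+k+4.$$
Since $a_m=2$, the knot $K_k$ is not alternating. Lemma \ref{lemma:FamilySignature} gives
$$N=M-\tfrac32(k+1)=3.$$
Thus $a_M=(-1)^N$ and $N<4$, so Theorem \ref{theorem:Obstruction} shows that $g_T(K_k)\neq1$.

For the upper bound, a path of $j\geq2$ edges of type $B$ has conductance
$$-\frac1j=-1+\frac1{1+\frac1{j-1}}.$$
It can therefore be replaced by a rational tangle with exactly one $B$-edge. Making this replacement on the paths $02$ and $12$ gives a diagram of $K_k$ whose checkerboard graph has two $B$-edges. Changing those two crossings makes the diagram alternating. Hence
$$2\leq g_T(K_k)\leq\dalt(K_k)\leq2.\qedhere$$
\end{proof}

Lemma \ref{lemma:FamilyJones} also shows that $a_{M-1}>0$. So each $K_k$ has $|a_M|=1$ and $a_{M-1}a_M<0$, and none of them is excluded by the coefficient tests of \cite{DL18,LS}. It remains to specialize to $k=3$.

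\begin{proof}[Proof of Theorem \ref{theorem:Main}]
The knot $K_3$ is $11n_{118}$ up to mirror image. Lemmas \ref{lemma:FamilySignature} and \ref{lemma:FamilyJones} give the signature $-4$ and the polynomial \eqref{equation:118} for this knot. Turaev genus and dealternating number are unchanged by mirroring, so Theorem \ref{theorem:Family} yields
$$g_T(11n_{118})=\dalt(11n_{118})=2.$$
The knot $11n_{95}$ has Turaev genus two by \cite{DL18}. Every other non-alternating prime knot with at most eleven crossings is almost alternating by \cite{ABB,GHY}, and therefore has Turaev genus one.
\end{proof}

\end{document}
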